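\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{subproperty}[theorem]{Subproperty}

\newcommand{\UCV}{\ensuremath{\mathrm{UCV}}}
\newcommand{\UE}{\ensuremath{\mathrm{UCV}^{=}}}
\newcommand{\UC}{\ensuremath{\mathrm{UCV}^{\mathrm{C}}}}
\newcommand{\UH}{\ensuremath{\mathrm{UCV}^{\#}}}
\newcommand{\UP}{\ensuremath{\mathrm{UCV}^{\mathrm{PA}}}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tp}{\mathrm{tp}}
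\newcommand{\lev}{\mathrm{lev}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\rel}[1]{\mathit{#1}}

\title{Equality, Counting and Optimal Bounded Models\\ for Queries over Unary Views}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bailey, Dong and To proved a bounded model theorem for equality-free first-order logic over unary conjunctive views. They conjectured that the logic stays decidable when equality is allowed outside the views. We prove a bounded model theorem that does not depend on the logic used outside the views. For $n$ views of total size $s$, every realizable view instance contains a realizable sub-instance with the same types and at most $2^{2^{2^{n+O(\log s)}}}$ elements. This is optimal up to the logarithmic term. It follows that every decidable logic with a mild closure property remains decidable over such views. We also prove the conjecture with optimal complexity: with equality, and even with counting quantifiers, satisfiability is 2-EXPTIME-complete. Finite satisfiability is 2-NEXPTIME-complete with cardinality comparisons and 3-NEXPTIME-complete with Presburger arithmetic. The decidability and completeness results extend to views defined in the unary negation fragment.
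\end{abstract}

\section{Introduction}

A user who sees a database only through views has to state queries and constraints in terms of those views. To decide whether such statements are consistent, one must know which view contents can be produced by a database.

Bailey, Dong and To \cite{BDT} studied this question for the logic \UCV, which is first-order logic without equality over unary conjunctive views. Their main theorem gives every satisfiable sentence a model of doubly exponential size, and so places satisfiability in 2-NEXPTIME. Ten Cate and Segoufin \cite{tCS} later embedded \UCV\ in their unary negation fragment UNFO, which has the finite model property and is 2-EXPTIME-complete. Neither logic can say that a view has just one answer, or that two views have equally many. In this paper we extend the bounded model theorem so that it takes account of cardinalities.

\subsection{Informal Statement of the Problem}

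Consider the views
\[
V_1(x)\leftarrow E(x,y),\qquad V_2(x)\leftarrow E(x,y),E(y,x).
\]
The sentence $\forall x(V_1(x)\wedge\neg V_2(x))$ is satisfiable. It becomes unsatisfiable if we add that there are at most two elements. So view definitions impose hidden numerical constraints.

Call the set of views that contain an element its \emph{type}. A \UCV\ sentence only sees which types occur. A stronger logic also sees how often they occur, and keeping one type rare may force another to be frequent. We ask how large these forced cardinalities can be, and what it costs to reason about them.

\subsection{Contributions}

Write $\exp_1(x)=2^x$ and $\exp_{j+1}(x)=2^{\exp_j(x)}$.
\begin{itemize}
\item For $n$ views of total size $s$, any database can be replaced by one with at most $\exp_3(n+O(\log s))$ elements in which the same types occur and no type occurs more often (Theorem~\ref{th:main}). For some conjunctive views of polynomial size, $\exp_3(n-O(\log n))$ elements are needed (Theorem~\ref{th:lower}). The closest earlier result, for the guarded fragment, has a non-elementary bound \cite{LM}.
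\item Under a mild closure condition, a logic is decidable over views if and only if it is decidable (Corollary~\ref{cor:transfer}).
\item The extension of \UCV\ by equality is decidable, as conjectured in \cite[Section~9]{BDT}. Even with counting quantifiers written in binary, it has doubly exponential models and is 2-EXPTIME-complete (Theorem~\ref{th:eq}).
\item Finite satisfiability is 2-NEXPTIME-complete when cardinalities can be compared, and 3-NEXPTIME-complete when Presburger arithmetic can be applied to them (Theorem~\ref{th:arith}).
\end{itemize}

\subsection{Paper Outline}

Sections~\ref{sec:prelim} and~\ref{sec:def} fix notation and define the logics. Section~\ref{sec:decid} proves the upper bounds and Section~\ref{sec:lower} the lower bounds. Section~\ref{sec:extend} treats UNFO views and Section~\ref{sec:app} gives two applications. Section~\ref{sec:related} describes earlier work, including the techniques we borrow, and Section~\ref{sec:summary} concludes.

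\section{Preliminaries}\label{sec:prelim}

\subsection{Structures}

Vocabularies are relational, and all arities are positive. A structure $\A$ has universe $A$ and may be infinite. We treat its relations as a set of \emph{facts} $R(a_1,\dots,a_r)$, and say that this fact has \emph{length} $r+1$. A substructure may omit facts as well as elements.

\subsection{Views}

A \emph{view} is a formula $V(x)=\exists\bar y\,\psi(x,\bar y)$, where $\psi$ is built from relational atoms and equalities by $\wedge$ and $\vee$. It is \emph{conjunctive} if $\psi$ is a conjunction of relational atoms. Our upper bounds hold for all views, and our lower bounds use only conjunctive ones.

Throughout, $\cV$ is a set of $n$ views, each with at most $m$ variables, and $\sigma$ is the vocabulary of their definitions. The number $s\ge2$ bounds the total number of symbols in these definitions, and we take $n,m\le s$. We use two standard properties.
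\begin{itemize}
\item[(V1)] A homomorphism from $\A$ to $\B$ maps $V(\A)$ into $V(\B)$.
\item[(V2)] If $a\in V(\A)$, then $a\in V(\M)$ for a substructure $\M$ that has at most $m$ elements and whose facts have total length at most $s$.
\end{itemize}

\subsection{Types and Realizability}

A \emph{type} is a subset of $\cV$, and $\tp_\A(a)=\{V\in\cV:a\in V(\A)\}$. The elements of one type form a \emph{class}. We write $\tau(x)$ for the conjunction of views and negated views that defines the class of $\tau$.

A \emph{view instance} is a structure that interprets the names in $\cV$ as unary relations. Up to isomorphism it is given by its \emph{count vector} $\bar a=(a_\tau)_\tau$, where $a_\tau$ is the cardinality of the class of $\tau$. The \emph{support} of $\bar a$ is $\{\tau:a_\tau>0\}$. The instance and its vector are \emph{realizable} if they arise by evaluating the views on a $\sigma$-structure with the same universe.

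Write $\bar b\sqsubseteq\bar a$ if the two vectors have the same support and $b_\tau\le a_\tau$ for all $\tau$. Thus $\bar b$ describes a sub-instance in which every type survives.

\begin{lemma}\label{lem:clone}
If $\bar b$ is realizable and $\bar b\sqsubseteq\bar a$, then $\bar a$ is realizable.
\end{lemma}
\begin{proof}
Let $\B$ realize $\bar b$. Choose a surjection $g:A\to B$ under which the class of each $\tau$ has a preimage of size $a_\tau$. Define the relations of $\A$ as the preimages of those of $\B$. Then $g$ and all its right inverses are homomorphisms. For each $a\in A$, some right inverse sends $g(a)$ to $a$. Hence $\tp_\A(a)=\tp_\B(g(a))$ by (V1).
\end{proof}

\section{Definition of the View Logics}\label{sec:def}

The formulas of \UCV\ are built from atoms $V(x)$, for $V\in\cV$, by Boolean connectives and quantifiers. We consider four extensions.
\begin{enumerate}
\item \UE\ adds the atoms $x=y$.
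\item \UC\ adds to \UE\ the quantifiers $\exists^{\ge j}x$, with $j$ in binary.
\item \UH\ adds to \UE\ the atoms $t\le t'$. Here $t$ and $t'$ are sums of binary numerals and terms $\#x.\psi$, where $\psi$ is again a formula of the logic. The term $\#x.\psi$ denotes the number of elements $x$ that satisfy $\psi$.
\item \UP\ also allows variables ranging over $\N$ as summands, and quantifiers over them. The operator $\#$ still binds only element variables.
\end{enumerate}
A sentence is evaluated on a $\sigma$-structure through its view instance. We interpret \UH\ and \UP\ on finite structures only. The size of a sentence includes its view definitions, and from now on $s$ also bounds the size of the sentence under discussion.

\begin{lemma}\label{lem:trunc}
View instances with the same support agree on \UCV. View instances whose count vectors coincide after truncation at $\theta=2^s+s$ agree on \UC\ sentences of size at most $s$.
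\end{lemma}
\begin{proof}
For the second statement, let the vectors be $\bar a$ and $\bar b$. Call two assignments \emph{matched} if they give the variables the same types and satisfy the same equalities. We show by induction that matched assignments agree on each subformula.

Consider $\exists^{\ge j}x\,\psi$, and call an element \emph{named} if it is the value of a free variable. There are at most $s$ named elements, and corresponding ones agree on $\psi$. An unnamed element of type $\tau$ exists on one side if and only if it exists on the other. If so, all such elements on both sides agree on $\psi$. Hence the numbers of witnesses on the two sides are
\begin{equation}\label{eq:count}
\beta+\sum_{\tau\in S}a_\tau\qquad\text{and}\qquad\beta+\sum_{\tau\in S}b_\tau,
\end{equation}
for one set $S$ of types and one integer $\beta$ with $|\beta|\le s$. These numbers are equal or both at least $2^s$.

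The first statement follows by the same induction for ordinary quantifiers, with assignments required to agree on types only.
\end{proof}

\section{Bounded Models and Decidability}\label{sec:decid}

Our main theorem makes no reference to a query language.

\begin{theorem}\label{th:main}
For every realizable vector $\bar a$, finite or not, there is a realizable $\bar b\sqsubseteq\bar a$ with
\[
\sum_\tau b_\tau\le\exp_3(n+O(\log s)).
\]
\end{theorem}

We first record a consequence. Let $\cL$ be a logic with effective syntax, in which truth is invariant under isomorphism and depends only on the symbols that occur in the sentence. Call $\cL$ \emph{unary-closed} if, up to equivalence, it is effectively closed under conjunction with sentences $\exists x\,\psi$ and $\forall x\,\psi$, where $\psi$ is any Boolean combination of unary atoms in $x$. A sentence of $\cL$ \emph{over views} may use the view names, together with auxiliary symbols of any arity that are not in $\sigma$.

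\begin{corollary}\label{cor:transfer}
From $\cV$ one can compute a monadic first-order sentence with equality whose models are exactly the realizable view instances. If $\cL$ is unary-closed, then satisfiability of $\cL$ over views is decidable if and only if satisfiability of $\cL$ is decidable. The same holds for finite satisfiability.
\end{corollary}
\begin{proof}
List the realizable vectors $\bar b$ within the bound of Theorem~\ref{th:main}, by enumerating $\sigma$-structures. By that theorem and Lemma~\ref{lem:clone}, a vector $\bar a$ is realizable if and only if $\bar b\sqsubseteq\bar a$ for a listed $\bar b$. This is a first-order condition.

With fresh unary symbols $U_i$, the condition $\bar b\sqsubseteq\bar a$ says that the instance has an expansion satisfying
\[
\forall x\bigvee_{\tau:\,b_\tau>0}\tau(x)\ \wedge\ \bigwedge_\tau\bigwedge_{i=1}^{b_\tau}\exists x\Big(\tau(x)\wedge U_i(x)\wedge\bigwedge_{j<i}\neg U_j(x)\Big).
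\]
So a (finite) satisfiability question over views reduces to finitely many such questions for $\cL$. For the converse, use sentences that mention no view.
\end{proof}

For the logics of Section~\ref{sec:def} we obtain the exact complexity.

\begin{theorem}\label{th:eq}
Every satisfiable \UC\ sentence has a model with at most $2^{s^{O(m)}}$ elements. Satisfiability is 2-EXPTIME-complete for \UE\ and for \UC. For fixed $m$ it is NEXPTIME-complete.
\end{theorem}

\begin{theorem}\label{th:arith}
A finitely satisfiable sentence of \UH\ has a model of size $\exp_2(\poly(s))$, and one of \UP\ has a model of size $\exp_3(\poly(s))$. Finite satisfiability is 2-NEXPTIME-complete for \UH\ and 3-NEXPTIME-complete for \UP. Hardness holds already for conjunctive views of bounded size over unary and binary relations.
\end{theorem}

All three theorems rest on one construction. A \emph{specification} $(K,\kappa,\Theta)$ consists of a finite set $K$, a map $\kappa$ from $K$ to types, and a set $\Theta$ of types. A structure $\A$ \emph{fits} it if $K\subseteq A$, each $a\in K$ has type $\kappa(a)$, and the types of the elements outside $K$ are exactly those in $\Theta$. The essential point below is that the size of the model is polynomial in $|K|$.

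\begin{proposition}\label{prop:key}
There is a computable integer $c=s^{O(m)}$ with the following property. Given $\cV$ and a specification with $|K|=k$, one can list at most $2^{(k+2)^{\poly(s)}}$ structures such that, if any structure fits the specification, then a listed one does. Each listed structure has at most $(k+2)^c$ elements and is computed in time $(k+2)^{O(c)}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We use the stabilization argument of \cite{LM}. Let $\A$ realize $\bar a$, and start with $K=\emptyset$. While some nonempty class outside $K$ has fewer than $(|K|+2)^c$ elements, add that class to $K$. There are at most $2^n$ steps, and each raises $|K|+2$ to at most its $(c+1)$st power. So at the end $|K|+2\le 2^{(c+1)^{2^n}}$.

Apply Proposition~\ref{prop:key} to the specification that $\A$ fits with this $K$. Let $\bar b$ be the count vector of a listed structure that fits it. Then $\bar b$ has the same support as $\bar a$. We have $b_\tau=a_\tau$ for $\tau\notin\Theta$, and $b_\tau\le(|K|+2)^c\le a_\tau$ for $\tau\in\Theta$. Thus $\bar b\sqsubseteq\bar a$. Finally
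\[
\sum_\tau b_\tau\le 2^{(c+1)^{2^n+1}}\le\exp_3(n+O(\log s)),
\]
because $\log(c+1)=O(s\log s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:eq}]
Let $\A\models\phi$. Form $K$ by taking $\min(a_\tau,\theta)$ elements from each class, and consider the specification that $\A$ fits with this $K$. By Lemma~\ref{lem:trunc}, every structure that fits it satisfies $\phi$. Since $|K|\le\theta2^n=2^{O(s)}$, Proposition~\ref{prop:key} gives a model of size $2^{s^{O(m)}}$.

To decide satisfiability, run through all specifications with at most $\theta$ elements of each type in $K$. Up to renaming there are $(2\theta+2)^{2^n}$ of them. For each, evaluate $\phi$ on every listed structure. The length of each list and the time spent on each structure are $\exp_2(\poly(s))$, so this is a 2-EXPTIME algorithm. For fixed $m$, we can instead guess and check a model of size $2^{\poly(s)}$.

The lower bounds follow from known results. The monadic class is NEXPTIME-hard \cite{Lewis}. Entailment of a Boolean conjunctive query by an $\mathcal{ALCI}$ knowledge base is 2-EXPTIME-hard \cite{Lutz}, and non-entailment reduces to \UE\ satisfiability as follows. Introduce a unary relation $U_C$ for each subconcept $C$, and a singleton unary relation for each individual. Require $U_{\exists R.C}$ to coincide with the view $\exists y(R(x,y)\wedge U_C(y))$, swapping the arguments of $R$ for an inverse role. Boolean concepts and inclusions become sentences of the form $\forall x\,\psi$. The assertions and the negated query say that certain conjunctive views are nonempty or empty.
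\end{proof}

\subsection{The Construction}

We now prove Proposition~\ref{prop:key}. Fix the specification.

A \emph{typed structure} is a $\sigma$-structure whose universe contains $K$, together with a \emph{declared type} for each element that agrees with $\kappa$ on $K$. A \emph{morphism} is a homomorphism that fixes $K$ pointwise and preserves declared types. A \emph{pattern} is a typed structure with at most $m$ elements outside $K$, whose facts have total length at most $s$. We identify patterns that differ only in the names of the elements outside $K$. There are then at most $(k+2)^{\poly(s)}$ patterns.

The list has one entry for each set $\cP$ of patterns, produced by three procedures:
\[
\cP\ \xrightarrow{\ \texttt{makeTrees}\ }\ \cT_0\ \xrightarrow{\ \texttt{eliminate}\ }\ \cT\ \xrightarrow{\ \texttt{fold}\ }\ \B_\cP .
\]
Entries with an empty universe are discarded. Put $d=s+1$ and $\rho=2m+1$.

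\paragraph{The procedure \texttt{makeTrees}.}
A \emph{label} is a triple $(\tau,\J,\nu)$ of a type, a \emph{justification} and a \emph{name}, subject to two conditions.
\begin{itemize}
\item $\J$ is a structure on $\{0,\dots,d\}$ whose facts have total length at most $s$, and $0\in V(\J)$ for every $V\in\tau$.
\item Either $\nu\in K$ and $\tau=\kappa(\nu)$, or $\nu=*$ and $\tau\in\Theta$.
\end{itemize}
There are at most $(k+2)^{\poly(s)}$ labels.

Let $U$ be a set of labelled nodes with partial operations $u\mapsto u\cdot i$ for $1\le i\le d$, and put $u\cdot0=u$. We associate with $U$ a typed structure $\cD(U)$. Its elements are those of $K$ and the nodes named $*$, the latter with the types in their labels. Let $[u]$ be the name of $u$ if that name is in $K$, and $u$ itself otherwise. If all $u\cdot i$ are defined, then for each fact $R(i_1,\dots,i_r)$ of its justification, $u$ \emph{generates} the fact
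\[
R([u\cdot i_1],\dots,[u\cdot i_r]).
\]
The facts of $\cD(U)$ are the generated ones.

A \emph{tree} $T$ assigns a label to each word over $\{1,\dots,d\}$ of length at most $4\rho$. We put $w\cdot i=wi$ for $|w|<4\rho$, so that $\cD(T)$ is defined. Let $\cT_0$ be the set of trees $T$ such that every pattern with a morphism into $\cD(T)$ belongs to $\cP$.

\paragraph{The procedure \texttt{eliminate}.}
Call $T'$ an \emph{$i$-successor} of $T$ if $T'(w)=T(iw)$ whenever $|w|<4\rho$. Starting from $\cT_0$, repeatedly delete any tree that has no remaining $i$-successor for some $i$. Let $\cT$ be the result. For each $T\in\cT$ and each $i$, fix an $i$-successor $T^i\in\cT$.

\paragraph{The procedure \texttt{fold}.}
Let
\[
U=\cT\times\{1,\dots,d\}^{2\rho}\times\Z_{2\rho+2}.
\]
Give the node $(T,w,e)$ the label $T(w)$. For a letter $j$ and a word $w'$ of length $2\rho-1$, define
\[
(T,jw',e)\cdot i=(T^j,w'i,e+1).
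\]
So a node remembers the last $2\rho$ steps that led to it, and the tree at which they began. The output is $\B_\cP=\cD(U)$.

\medskip
A tree has $s^{O(m)}$ positions. Hence the numbers of trees and of nodes are at most $(k+2)^{s^{O(m)}}$. Membership in $\cT_0$ is tested by trying all patterns and all images of their at most $m$ elements outside $K$. This gives the bounds on size and time in the proposition.

For correctness, suppose that $\A$ fits the specification. Declare each of its elements to have its actual type. Let $\cP$ be the set of patterns with a morphism into $\A$, and write $\B=\B_\cP$. The following subproperties show that $\B$ fits the specification too.

\begin{subproperty}[Coverage]\label{sub:cover}
Every element of $\B$ is $[u]$ for some $u\in U$. The declared types outside $K$ are exactly those in $\Theta$.
\end{subproperty}
\begin{proof}
Let $a\in A$. Choose a satisfying valuation for each view in $\tp_\A(a)$. List the distinct values other than $a$ as $f_1(a),\dots,f_r(a)$, where $r\le s$. Put $f_i(a)=a$ for $i=0$ and for $r<i\le d$. In particular, $f_d$ is the identity.

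Take the relational atoms of these views that are true under the chosen valuations, and replace each value by its index in $\{0,\dots,r\}$. This gives a justification $\J_a$ for $\tp_\A(a)$, and $i\mapsto f_i(a)$ is a homomorphism from $\J_a$ to $\A$. Let $\lambda(a)$ be the label with this type and justification, named $a$ if $a\in K$ and $*$ otherwise.

For a word $w$, let $f_w$ apply the functions $f_i$ along $w$ from left to right. Define a tree by $T_a(w)=\lambda(f_w(a))$. The map $[w]\mapsto f_w(a)$, extended by the identity on $K$, is a morphism from $\cD(T_a)$ to $\A$. So $T_a\in\cT_0$. Moreover, $T_{f_i(a)}$ is an $i$-successor of $T_a$, so no tree $T_a$ is ever deleted.

The node $(T_a,dd\cdots d,0)$ therefore belongs to $U$, and its label is $\lambda(a)$. Thus every element of $K$ occurs as a name, and every type in $\Theta$ occurs with the name $*$. By the definition of labels, no other type occurs with that name.
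\end{proof}

Measure distances in $U$ in the undirected graph with edges $\{u,u\cdot i\}$.

\begin{subproperty}[Local unfolding]\label{sub:local}
Let $u_0=(T_0,w_0,e_0)\in U$, and let $Z$ be the ball of radius $\rho$ around $u_0$. There is a label-preserving map $\pi$ from $Z$ to the positions of $T_0$ of length at most $3\rho$ such that $\pi(u\cdot i)=\pi(u)\cdot i$ whenever $u,u\cdot i\in Z$.
\end{subproperty}
\begin{proof}
For $u=(T,w,e)\in Z$, there is a unique $\delta(u)\in\{0,\dots,2\rho\}$ with
\[
\delta(u)\equiv\rho+e-e_0\pmod{2\rho+2}.
\]
Split $w=p_uq_u$ with $|q_u|=\delta(u)$, and define $S_u(z)=T(p_uz)$ for $|z|\le2\rho$.

Suppose $u,u\cdot i\in Z$ with $i\ge1$. The numbers $\delta(u\cdot i)$ and $\delta(u)+1$ are congruent and lie in $\{0,\dots,2\rho+1\}$, so they are equal. Hence $\delta(u)<2\rho$, and $p_u=jp'$ for some letter $j$. It follows that $p_{u\cdot i}=p'$ and $q_{u\cdot i}=q_ui$. Since $|p'z|<4\rho$, we get
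\[
S_{u\cdot i}(z)=T^j(p'z)=T(jp'z)=S_u(z).
\]
As $Z$ is connected, $S_u=S_{u_0}$ for all $u\in Z$.

Put $\pi(u)=p_{u_0}q_u$. This word has length at most $3\rho$, and $\pi(u\cdot i)=\pi(u)i$ for $u,u\cdot i$ as above. Finally, $T_0(\pi(u))=S_{u_0}(q_u)=S_u(q_u)=T(w)$.
\end{proof}

\begin{subproperty}[No new patterns]\label{sub:pattern}
Every typed substructure $\M$ of $\B$ that is a pattern has a morphism into $\A$.
\end{subproperty}
\begin{proof}
Call two facts of $\M$ adjacent if they share an element outside $K$. Let $F$ be a connected component of this graph. Choose a generating node for each fact of $F$, and let $u_0=(T_0,w_0,e_0)$ be one of these nodes.

An element outside $K$ that occurs in a fact generated by $u$ is one of the nodes $u\cdot i$ with $0\le i\le d$. So the generators of adjacent facts are at distance at most $2$. A shortest chain of adjacent facts uses a different shared element at each step, and therefore has at most $m$ steps. Thus all chosen generators $u$, and all their nodes $u\cdot i$, lie within distance $2m+1=\rho$ of $u_0$.

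Take $\pi$ from Subproperty~\ref{sub:local}. Map the elements of $F$ outside $K$ by $\pi$, and fix $K$. Since $\pi$ preserves labels, this map preserves declared types and sends $[u\cdot i]$ to $[\pi(u)\cdot i]$ for the arguments of each fact. So it sends a fact generated by $u$ to a fact generated by $\pi(u)$ in $\cD(T_0)$. As $T_0\in\cT_0$, the pattern formed by $F$, its elements and $K$ belongs to $\cP$. It therefore has a morphism into $\A$.

Different components share only elements of $K$, so these morphisms combine. Any remaining element of $\M$ occurs in no fact and has its declared type in $\Theta$. Send it to any element of $\A$ of that type.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
By Subproperty~\ref{sub:cover}, it suffices to show that the declared type $\tau$ of an element $b=[u]$ of $\B$ is its actual type. The map $i\mapsto[u\cdot i]$ is a homomorphism from the justification of $u$ to $\B$. So $\tau\subseteq\tp_\B(b)$ by (V1).

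Conversely, let $b\in V(\B)$. Take $\M$ from (V2) and add $K$ to its universe. Subproperty~\ref{sub:pattern} gives a morphism $g:\M\to\A$. Then $V\in\tp_\A(g(b))=\tau$.
\end{proof}

\subsection{Adding Arithmetic}

We next prove the upper bounds of Theorem~\ref{th:arith}. Let $C,E$ be positive integers. For vectors $\bar a,\bar b$ over $\N$, write $\bar a\equiv_{C,E}\bar b$ if
\begin{itemize}
\item $\bar a$ and $\bar b$ are congruent modulo $E$ in each coordinate, and
\item $\bar\alpha\cdot\bar a+\beta$ and $\bar\alpha\cdot\bar b+\beta$ have the same sign (negative, zero or positive) for all integral $\bar\alpha,\beta$ with $\|\bar\alpha\|_1\le C$ and $|\beta|\le E$.
\end{itemize}
The next lemma is a form of the classical back-and-forth argument for Presburger arithmetic \cite{FeR}. We include the proof because we need bounds that do not depend on the dimension.

\begin{lemma}\label{lem:forth}
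Let $C'=2C^2$ and $E'=3C^2\,C!\,E$. If $\bar a\equiv_{C',E'}\bar b$, then for every $u\in\N$ there is $v\in\N$ with $v\le C\|\bar b\|_\infty+2E$ and $(\bar a,u)\equiv_{C,E}(\bar b,v)$.
\end{lemma}
\begin{proof}
A \emph{cut} is a function $g(\bar x)=(\bar\alpha\cdot\bar x+\beta)/\gamma$ with integral parameters satisfying $\|\bar\alpha\|_1\le C$, $|\beta|\le E$ and $1\le\gamma\le C$. We need $v\equiv u\pmod E$ such that $v-g'(\bar b)$ and $u-g'(\bar a)$ have the same sign for every cut $g'$.

The zero function is a cut, so we can choose a cut $g$ with $g(\bar a)\le u$ and $g(\bar a)$ as large as possible. If $u>g(\bar a)+E$, then subtracting $E$ from $u$ changes none of the signs. We may thus assume that $\delta=u-g(\bar a)$ lies in $[0,E]$.

Put $v=g(\bar b)+\delta$, which obeys the stated upper bound. The difference $v-u=\bar\alpha\cdot(\bar b-\bar a)/\gamma$ is a multiple of $E$, because $\gamma E$ divides $E'$. Let $g'$ be a cut with denominator $\gamma'$. The affine function $\gamma\gamma'(g(\bar x)+\delta-g'(\bar x))$ has integer coefficients of norm at most $2C^2$, and an integer constant term of absolute value at most $3C^2E$. So it has the same sign at $\bar a$ and $\bar b$, as required. The case $g'=0$ shows that $v\ge0$.
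\end{proof}

Put $C_0=E_0=s2^s$ and $(C_{j+1},E_{j+1})=(C_j',E_j')$, and write $\equiv_j$ for $\equiv_{C_j,E_j}$. Then $C_j\le E_j$. For $j\le s$ we have $C_j\le\exp_2(O(s))$ and $E_j\le\exp_3(O(s))$.

\begin{lemma}\label{lem:inv}
Let $\psi$ be a \UP\ formula of size at most $s$ whose number quantifiers are nested at most $j$ deep. Take two finite view instances with count vectors $\bar a,\bar b$, matched assignments to the element variables, and values $\bar u,\bar v$ for the number variables. If $(\bar a,\bar u)\equiv_j(\bar b,\bar v)$, then $\psi$ has the same truth value in both.
\end{lemma}
\begin{proof}
We use induction on $\psi$, reading $\exists x\,\chi$ as $1\le\#x.\chi$. Boolean connectives are immediate, and number quantifiers are handled by Lemma~\ref{lem:forth}.

The hypothesis implies that $a_\tau$ and $b_\tau$ compare in the same way with every number up to $s$. So, as in Lemma~\ref{lem:trunc}, the two values of a term $\#x.\chi$ have the form \eqref{eq:count}. An atom $t\le t'$ therefore evaluates the same linear inequality at $(\bar a,\bar u)$ and at $(\bar b,\bar v)$. The atom has at most $s$ summands, and each contributes at most $2^s$ to the norm and to the constant term. Hence the two evaluations agree.
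\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{th:arith}]
Let $\A$ be a finite model of $\phi$, with count vector $\bar a\in\N^t$, where $t=2^n$. Let $j$ be the nesting depth of number quantifiers in $\phi$, and put $(C,E)=(C_j,E_j)$.

For each $\bar\alpha,\beta$ in the definition of $\equiv_j$, require $\bar\alpha\cdot\bar x+\beta$ to be at most $-1$, equal to $0$, or at least $1$, according to its sign at $\bar a$. These conditions define a polyhedron $Q\subseteq\mathbb R^t$. All its points are nonnegative and have the same support as $\bar a$.

We use \cite[Theorem~17.1]{Sch}. If $\Delta$ bounds the absolute values of the subdeterminants of the augmented matrix of an integral system of inequalities in $t$ variables, then the convex hull of its integer solutions is $\mathrm{conv}(X)+\mathrm{cone}(Y)$, for finite sets $X,Y$ of integer vectors with entries of absolute value at most $(t+1)\Delta$. For $Q$, these entries are at most $D=(t+1)(t+1)!\,(E+1)^{t+1}$, and they are nonnegative. By Carath\'eodory's theorem,
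\[
\bar a=\bar x+\sum_{i=1}^r\mu_i\bar y_i,\qquad \bar x\in\mathrm{conv}(X),\quad\bar y_i\in Y,\quad\mu_i>0,\quad r\le t.
\]

Let $\Theta$ be the set of types at which some $\bar y_i$ is positive. Let $K$ be the union of the other classes of $\A$, so $|K|\le tD$. Proposition~\ref{prop:key} gives a realizable $\bar b$ with the same support as $\bar a$, with $b_\tau=a_\tau$ for $\tau\notin\Theta$, and with all entries at most $H=(tD+2)^c$.

Choose $\mu_i'\in[H,H+E)$ with $\mu'_i-\mu_i\in E\Z$, and put $\bar a'=\bar x+\sum_i\mu_i'\bar y_i$. This is an integer point of $Q$ congruent to $\bar a$ modulo $E$, so $\bar a'\equiv_j\bar a$. Also $\bar b\sqsubseteq\bar a'$. By Lemmas~\ref{lem:clone} and~\ref{lem:inv}, $\bar a'$ is the count vector of a model of $\phi$. The size of this model is at most
\[
tD\,(1+t(H+E))\le E^{2^{\poly(s)}}.
\]
This is $\exp_2(\poly(s))$ when $j=0$, and $\exp_3(\poly(s))$ in general.

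The algorithm guesses such a model and evaluates $\phi$ recursively. By Lemma~\ref{lem:inv}, and Lemma~\ref{lem:forth} applied to two equal vectors, a number quantifier may be restricted to values at most $C_sW+2E_s$. Here $W$ bounds the class sizes and the numbers already chosen. So all numbers stay below $\exp_3(\poly(s))$. The recursion has depth at most $s$. Evaluation therefore takes doubly exponential time for \UH\ and triply exponential time for \UP.
\end{proof}

\section{Optimality of the Bounds}\label{sec:lower}

In the proof of Theorem~\ref{th:main}, the size may grow polynomially at each of $2^n$ steps. We show that this growth cannot be avoided.

\begin{theorem}\label{th:lower}
For every large $n$ there are $n$ conjunctive views of total size $\poly(n)$ and a finite realizable vector $\bar a$ such that every realizable $\bar b\sqsubseteq\bar a$ satisfies $\sum_\tau b_\tau\ge\exp_3(n-O(\log n))$.
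\end{theorem}

This theorem and the hardness results of Theorem~\ref{th:arith} come from one device, which squares the size of a set from each level to the next.

\subsection{Ladders}

Let $k_i=2^{2^i}$, so that $k_{i+1}=k_i^2$. The \emph{colour} of a pair $(a,b)\in\Z_k^2$ is the triple of truth values of $a=b$, $b=a+1$ and $b=0$.

Write the elements of $\Z_{k^2}$ with two digits in base $k$. Suppose that $(a_1,a_3)$ has colour $\gamma=(e,f,z)$ and $(a_2,a_4)$ has colour $\gamma'=(e',f',z')$. Then the pair $(a_1k+a_2,\,a_3k+a_4)$ has colour
\[
\gamma*\gamma'=\big(e\wedge e',\ \ f'\wedge((z'\wedge f)\vee(\neg z'\wedge e)),\ \ z\wedge z'\big).
\]

We use unary relations $\rel{Num}$, $\rel{Quad}$ and $\rel{Base}$, binary relations $P_1,\dots,P_4$, and binary relations $\rel{Eq}^b,\rel{Suc}^b,\rel{Zero}^b$ for $b\in\{0,1\}$. For $\gamma=(e,f,z)$, let $\gamma(x,y)$ abbreviate $\rel{Eq}^e(x,y)\wedge\rel{Suc}^f(x,y)\wedge\rel{Zero}^z(x,y)$. Let $P(x;y_1,\dots,y_r)$ abbreviate $\bigwedge_{j\le r}P_j(x,y_j)$.

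Consider a structure in which each element $x$ has a level $\lev(x)\in\{0,\dots,N\}$. Let $L_i$ be the set of elements of $\rel{Num}$ at level $i$. The structure is a \emph{ladder} if the following conditions hold.
\begin{itemize}
\item[(L1)] $P_j(x,y)$ implies $\rel{Num}(y)$ and $\lev(x)=\lev(y)+1$.
\item[(L2)] $R^0$ and $R^1$ are disjoint for $R\in\{\rel{Eq},\rel{Suc},\rel{Zero}\}$. There are no $x,y,y'$ with $P_j(x,y)\wedge P_j(x,y')\wedge\rel{Eq}^0(y,y')$.
\item[(L3)] $\rel{Base}=L_0$. There are $x_0,x_1\in\rel{Base}$ such that $\gamma(x_a,x_b)$ holds whenever $(a,b)\in\Z_2^2$ has colour $\gamma$.
\item[(L4)] For each $x\in L_i$ with $i<N$, some $q\in\rel{Quad}$ satisfies $P(q;x,x,x,x)$.
\item[(L5)] For each $q\in\rel{Quad}$ and each $j\le4$, there are $\bar y=(y_1,\dots,y_4)$, $y'$ and $q'\in\rel{Quad}$ with $P(q;\bar y)\wedge\rel{Suc}^1(y_j,y')\wedge P(q';\bar y')$. Here $\bar y'$ is $\bar y$ with its $j$th entry replaced by $y'$.
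\item[(L6)] For all colours $\gamma,\gamma'$, each $q\in\rel{Quad}$ that satisfies $\exists\bar y\,(P(q;\bar y)\wedge\gamma(y_1,y_3)\wedge\gamma'(y_2,y_4))$ also satisfies
\begin{align*}
\exists\bar y,w,w'\,\big(&P(q;\bar y)\wedge\rel{Num}(w)\wedge\rel{Num}(w')\\
&\wedge P(w;y_1,y_2)\wedge P(w';y_3,y_4)\wedge(\gamma*\gamma')(w,w')\big).
\end{align*}
\end{itemize}
Given the tests $\lev(x)=0$ and $\lev(x)<N$, conditions (L2)--(L6) form a \UCV\ sentence over a fixed finite set of conjunctive views.

The \emph{standard ladder} has a copy of $\Z_{k_i}$, with its colours, as $L_i$. Each element of $L_{i+1}$ points to its two digits in $L_i$ by $P_1$ and $P_2$. The elements of $\rel{Quad}$ at level $i+1$ are the quadruples over $L_i$, and each points to its four entries. All six conditions hold in this structure.

\begin{lemma}\label{lem:ladder}
Suppose a ladder has $|L_i|\le k_i$ for all $i$. Then each $L_i$, with the six colour relations, is isomorphic to $\Z_{k_i}$. For $i<N$, the relations $P_1,P_2$ define a bijection from $L_{i+1}$ to $L_i^2$.
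\end{lemma}
\begin{proof}
In (L3) we have $\rel{Eq}^1(x_0,x_0)$ and $\rel{Eq}^0(x_0,x_1)$, so $x_0\ne x_1$ by (L2). Hence $L_0=\{x_0,x_1\}$. Each of its pairs carries the right colour, and by (L2) no other colour atoms.

Now let $i<N$, and identify $L_i$ with $\Z_{k_i}$. Any two distinct elements of $L_i$ are related by $\rel{Eq}^0$. So by (L1) and (L2), an element at level $i+1$ has at most one $P_j$-successor, which lies in $L_i$.

Let $X$ be the set of $\bar y\in L_i^4$ such that $P(q;\bar y)$ for some $q\in\rel{Quad}$. It is nonempty by (L4). Apply (L5) to such a $q$. The element $q'$ shares three entries with $q$, so it is also at level $i+1$. Therefore $y'\in L_i$, and so $y'=y_j+1$. Thus $X$ is closed under incrementing any coordinate, and $X=L_i^4$.

By (L6), for every $\bar y\in L_i^4$ there are $w,w'\in L_{i+1}$ with digits $(y_1,y_2)$ and $(y_3,y_4)$, such that $(w,w')$ carries the colour of the corresponding pair in $\Z_{k_{i+1}}$. Different pairs of digits belong to different elements. Since $|L_{i+1}|\le k_i^2$, the digits define a bijection from $L_{i+1}$ to $L_i^2$. Hence every pair in $L_{i+1}$ carries the right colour, and by (L2) no other colour atoms.
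\end{proof}

\subsection{The Size of Sub-instances}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
We encode almost $2^\ell$ levels with $\ell+O(1)$ views. Let $c_0,\dots,c_N$ be the $\ell$-bit strings with exactly $\lfloor\ell/2\rfloor$ ones, in lexicographic order. Then $N+1\ge2^\ell/(\ell+1)$. The pairs $(c_i,c_{i+1})$ can be recognized in polynomial time, and hence by a circuit of $\poly(\ell)$ NAND gates.

Add unary relations $T_0,T_1$, a ternary relation $G$, and binary relations $A_1,\dots,A_\ell$. Require $T_0$ and $T_1$ to partition the universe, so that each element has a truth value. Forbid the $G$-triples whose truth values are not a row of the NAND table. This takes $O(1)$ conjunctive views. Add the $\ell$ views
\[
\rel{Bit}_r(x)\leftarrow A_r(x,v),T_1(v),
\]
and require that they spell some $c_i$ at every element. That $i$ is the level of the element.

Let $\rel{Up}(y,x)$ be the following conjunctive formula. It has an existential variable for each input and each gate of the circuit, the inputs being $u_1,\dots,u_\ell,v_1,\dots,v_\ell$. Its atoms are $A_r(y,u_r)$ and $A_r(x,v_r)$ for all $r$, a $G$-atom for each gate, and a $T_1$-atom for the output.

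If $\rel{Up}(y,x)$ holds, then the truth values of the inputs spell some pair $(c_i,c_{i+1})$. So the bit string of $y$ has a one wherever $c_i$ does, and that of $x$ has a one wherever $c_{i+1}$ does. All these strings have the same number of ones. Hence $\lev(y)=i$ and $\lev(x)=i+1$.

Now define $P_j(x,y)$ to be $P'_j(x,y)\wedge\rel{Num}(y)\wedge\rel{Up}(y,x)$, with $P'_j$ a new relation. Then (L1) holds automatically. Substitute this definition into (L2)--(L6). Together with the requirements above, we obtain a \UCV\ sentence $\phi$ whose models are ladders. It has $n=\ell+O(1)$ conjunctive views, including $\rel{Num}(x)$, of total size $\poly(\ell)$.

The standard ladder gives a model of $\phi$. Interpret $P'_j$ as its pointer relations, and use the two elements of $L_0$ as the bits $0$ and $1$. Let $T_1$ contain only the bit $1$, let $G$ be the NAND table on $L_0$, and let $A_r$ send $x$ to the $r$th bit of $c_{\lev(x)}$. Let $\bar a$ be the count vector of this model.

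Suppose $\B$ realizes some $\bar b\sqsubseteq\bar a$. Then $\B\models\phi$ by Lemma~\ref{lem:trunc}. Each $L_i$ is a union of classes, so $|L_i|\le k_i$ in $\B$. By Lemma~\ref{lem:ladder},
\[
|B|\ge k_N=\exp_2(N)\ge\exp_3(n-O(\log n)).\qedhere
\]
\end{proof}

\subsection{Hardness}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{th:arith}]
We use the following consequence of \cite[Theorem~6.1.2]{BGG}. For each language in $h$-NEXPTIME there are a domino system, a polynomial $p$, and a polynomial-time map from inputs $w$ to sequences $D_0,\dots,D_{r-1}$ of dominoes, with this property: for every $k\ge\exp_h(p(|w|))$, the input $w$ is in the language if and only if the torus $\Z_k^2$ has a tiling with $D_i$ at $(i,0)$ for all $i<r$.

Choose $N=2^\ell-1$ with $k_{N-1}\ge\exp_h(p(|w|))$. For $h=2$ we can take $N$ polynomial in $|w|$, and for $h=3$ we can take $\ell$ polynomial in $|w|$.

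\emph{Levels.} To keep the views short, we encode levels differently here. Use complementary pairs of unary relations $B_i^0,B_i^1$ and $F_i^0,F_i^1$ for $i<\ell$. They give each element two $\ell$-bit numbers, $\lev(x)$ and $\mathrm{low}(x)$ respectively. Require $\lev(x)=\mathrm{low}(x)+1$ if $x$ has an outgoing $P_j$-edge, and $\rel{Num}(x)$ if it has an incoming one. Forbid $P_j(x,y)\wedge F_i^b(x)\wedge B_i^{1-b}(y)$ for all $j,i,b$. This enforces (L1), and the standard ladder has an expansion that meets these requirements. Add (L2)--(L6).

\emph{Tiling.} Take a unary relation for each domino. Require each element of $L_N$ to carry exactly one domino, and all other elements to carry none. For horizontally incompatible dominoes $D,D'$, forbid
\[
D(x)\wedge D'(x')\wedge P(x;y,z)\wedge P(x';y',z)\wedge\rel{Suc}^1(y,y'),
\]
and treat the vertical direction in the same way. For the initial condition, take unary relations $I_0,\dots,I_{r-1}$ and require
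\begin{align*}
\rel{Zero}^1(y,y)&\to I_0(y),\\
\exists y'\,(I_i(y')\wedge\rel{Suc}^1(y',y))&\to I_{i+1}(y)\qquad(i<r-1),\\
x\in L_N\wedge\exists y,z\,(P(x;y,z)\wedge I_i(y)\wedge I_0(z))&\to D_i(x)\qquad(i<r).
\end{align*}

So far we have a \UCV\ sentence of polynomial size, whose views are conjunctive and of bounded size. A tiling of $\Z_{k_{N-1}}^2$ with the given initial condition turns the standard ladder into a model. Conversely, by Lemma~\ref{lem:ladder}, a model with $|L_i|=k_i$ for all $i$ gives such a tiling. It remains to express these cardinalities.

\emph{Cardinalities in \UH, for $h=2$.} Add a unary relation for a set of padding elements. These lie at level $0$, outside $\rel{Num}$ and $\rel{Quad}$. Further unary relations give each padding element an index in $\{0,\dots,2^N\}$, written with $N+1$ bits, and one extra bit.

Say that exactly one padding element has index $0$. For each padding element $x$ with index $j<2^N$, and each value $b$ of the extra bit, say that there are as many padding elements with index $j+1$ and extra bit $b$ as there are with index $j$. This has polynomial size, because $j$ is read from the bits of $x$. By induction, exactly $2^j$ elements have index $j$. Finally, for each $i\le N$, equate $|L_i|$ with the number of elements of index $2^i$.

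\emph{Cardinalities in \UP, for $h=3$.} Fischer and Rabin \cite{FiR} construct, in time polynomial in $\ell$, a Presburger formula $\mathrm{Prod}_\ell(u,v,z)$ that holds if and only if $uv=z$ and $u,v,z<g(\ell)$, for a certain $g(\ell)\ge\exp_3(\ell)$. Note that $k_N<\exp_3(\ell)$. Say that $|L_0|=2$, and that every $x\in\rel{Num}$ with $\lev(x)<N$ satisfies
\[
\mathrm{Prod}_\ell\big(|L_{\lev(x)}|,\ |L_{\lev(x)}|,\ |L_{\lev(x)+1}|\big).
\]
The arguments are counting terms of polynomial size with parameter $x$. By induction on $i$, this sentence holds exactly when $|L_i|=k_i$ for all $i\le N$.
\end{proof}

Without the tiling conditions, these sentences are satisfiable and force at least $k_N$ elements. So the number of exponentials in both model sizes of Theorem~\ref{th:arith} is optimal as well.

\section{Extending the View Definitions}\label{sec:extend}

Inequality or safe negation inside the views makes \UCV\ undecidable \cite{BDT}. Unary negation can be allowed. A \emph{UNFO view} is a formula with at most one free variable, built from relational atoms and equalities by $\wedge$, $\vee$, $\exists$, and negation of subformulas with at most one free variable \cite{tCS}.

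\begin{theorem}\label{th:unfo}
For UNFO views, Theorem~\ref{th:main} holds with the bound $\exp_3(O(s))$, and Corollary~\ref{cor:transfer} and Theorem~\ref{th:arith} hold as stated. Over UNFO views, \UC\ has models of size $\exp_2(\poly(s))$ and is 2-EXPTIME-complete.
\end{theorem}
\begin{proof}
Take an innermost negation $\neg\psi(x)$ in a view definition. After prenexing, $\psi$ is a view in the sense of Section~\ref{sec:prelim}. Replace $\neg\psi(x)$ by $U(x)$, for a fresh unary relation $U$. Add $\psi$ and $U$ to the views, and record the \UCV\ constraint $\forall x(U(x)\leftrightarrow\neg\psi(x))$. If $\psi$ is a sentence, give it a dummy variable and use $\exists x\,U(x)$ as the replacement. Repeat until no negation is left.

This gives $O(s)$ views of polynomial total size. Every structure has a unique expansion that satisfies the constraints, and in it the rewritten views have their original values. Conjoining the constraints to a sentence therefore reduces the claims about model size and complexity to Theorems~\ref{th:eq} and~\ref{th:arith}.

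For the first claim, apply Theorem~\ref{th:main} to the expansion. The small structure has the same support, so it satisfies the constraints. Each original class is a union of new classes, so the relation $\sqsubseteq$ passes to the original types. Lemma~\ref{lem:clone} extends in the same way, by distributing the additional elements of each original class among its nonempty new classes. The proof of Corollary~\ref{cor:transfer} then applies unchanged.
\end{proof}

Every UNFO sentence is itself a UNFO view. So Theorem~\ref{th:unfo} extends the 2-EXPTIME bound and the finite model property of UNFO to a strictly more expressive logic.

\section{Applications}\label{sec:app}

\subsection{Containment and Dependencies}

A query $Q_1(\bar x)$ is contained in $Q_2(\bar x)$ under a constraint $\phi$ if and only if $\phi\wedge\exists\bar x(Q_1\wedge\neg Q_2)$ is unsatisfiable. For \UC, this problem is thus in 2-EXPTIME, and it has the same answer over finite and arbitrary databases. The same holds for implication among the view containment dependencies of \cite{BDT}, even when they are combined with constraints $|V|\le j$ and $|V|\ge j$ written in binary.

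\subsection{Reasoning Over Ontologies}

Two-variable logic with counting has decidable satisfiability and finite satisfiability problems \cite{GOR}, and it is unary-closed. By Theorem~\ref{th:unfo}, both problems remain decidable for an ontology in this logic whose classes may be defined by UNFO views over a separate database vocabulary. The ontology may use number restrictions on its own roles, while the views may use cyclic joins of relations of any arity.

\section{Related Work}\label{sec:related}

The logic \UCV, the notion of realizability and the use of justification trees come from \cite{BDT}. The case $K=\emptyset$ of Proposition~\ref{prop:key} gives another proof of their doubly exponential model property. The 2-EXPTIME upper bound without equality is due to ten Cate and Segoufin \cite{tCS}. Decidability of \UE\ can also be derived from guarded negation \cite{BtCS} with constants, by naming the elements of $K$. That translation has exponential size, so a direct application gives 3-EXPTIME.

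The result closest to Theorem~\ref{th:main} is due to Lutz and Mani\`ere \cite{LM}. In their study of circumscription, they show that a model of a guarded sentence can be made finite without making any unary type more frequent. Their bound is a tower of exponentials, and they prove that this is unavoidable for the guarded fragment. We use their stabilization argument. Each of their steps is exponential in $|K|$ and each of ours is polynomial, which is why our bound is elementary. Their lower bounds also control a relation on a closed set by pairing it with its complement, as our ladders do.

The construction behind Proposition~\ref{prop:key} combines several known ideas. Bienvenu, Mani\`ere and Thomazo \cite{BMT} obtain small description logic countermodels by identifying elements with equal neighbourhoods relative to a distinguished set. Lutz, Mani\`ere and Nolte \cite{LMN} enumerate cores of exponential size and eliminate mosaics, obtaining a 2-EXPTIME bound for querying circumscribed $\mathcal{ALCHIO}$ knowledge bases. Both papers work with unary and binary relations. Elements that remember a bounded history appear in Rosati's finite chase \cite{Ros} and in its development by B\'ar\'any, Gottlob and Otto \cite{BGO}. Elimination procedures go back to Pratt \cite{Pratt}.

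Wies, Piskac and Kuncak \cite{WPK} combine logics that share only sets, by reducing each to constraints on cardinalities. Corollary~\ref{cor:transfer} supplies such a reduction for unary views. Global cardinality constraints have also been studied for description logics \cite{BBR} and for two-variable logic \cite{BLT}.

\section{Summary and Further Work}\label{sec:summary}

A view instance is realizable exactly when it has a realizable sub-instance with the same types and of triply exponential size. We have determined the top exponent of this size up to a logarithmic term. The table collects the resulting bounds, and each problem is complete for the class shown.

\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Allowed outside the views & Model size & Finite satisfiability\\
\hline
Equality, counting quantifiers & $\exp_2(\poly(s))$ & 2-EXPTIME\\
The same, with $m$ fixed & $\exp_1(\poly(s))$ & NEXPTIME\\
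Cardinality comparisons & $\exp_2(\poly(s))$ & 2-NEXPTIME\\
Presburger arithmetic & $\exp_3(\poly(s))$ & 3-NEXPTIME\\
\hline
\end{tabular}
\end{center}

Our construction uses the fact that membership in a view has a witness of bounded size. It therefore does not cover recursive views, such as those defined in monadic Datalog. We have also left aside comparisons between infinite cardinalities.

\end{document}
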